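\documentclass[reqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ac}{\mathbf{A}_c^+}
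\newcommand{\dS}{d_{\mathcal{S}}}
\newcommand{\dA}{d_{\mathbf{A}}}
\newcommand{\Caph}{\operatorname{Cap}_h}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[The Revuz correspondence for all smooth measures]
{Bi-Lipschitz continuity of the Revuz correspondence for all smooth measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular symmetric Dirichlet form, we construct from capacity and energy a complete separable metric on the set of all smooth measures. We prove that the Revuz map is bi-Lipschitz, with absolute constants, from this space onto the space of all positive continuous additive functionals, metrized by local uniform convergence in probability before the lifetime. No integrability, tightness or absolute continuity is assumed. This yields analytic conditions that are necessary and sufficient for the convergence of an arbitrary sequence of such functionals. We also show that Ooi's homeomorphism for measures of finite energy integrals is bi-Lipschitz for its original metrics.
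\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Time changes and Feynman--Kac transforms of a symmetric Markov process are governed by positive continuous additive functionals (PCAFs). The Revuz correspondence \cite{R,FOT,CF} is a bijection between the set $\cS$ of smooth measures and the set $\Ac$ of PCAFs. The PCAF of a singular measure, such as the clock of Liouville Brownian motion \cite{GRV}, is usually accessible only by approximation. One therefore wants to decide from the measures alone whether a sequence of PCAFs converges, and how fast.

This problem has been studied on several subclasses of $\cS$. On the class $\cS_0$ of measures of finite energy integrals, Nishimori, Tomisaki, Tsuchida and Uemura \cite{NTTU} introduced the metric
\[\rho(\mu,\nu):=\sqrt{\cE_1(U_1\mu-U_1\nu)},\]
and deduced from $\rho$-convergence the almost sure convergence of a subsequence of the PCAFs. Ooi \cite[Theorem 1.1]{O} proved that the Revuz map is a homeomorphism from $(\cS_0,\rho)$ onto its image, which carries a topology of local uniform convergence in $L^2$. For processes with transition densities, Noda \cite{N} bounded the difference of two PCAFs in terms of the uniform distance of their potentials. Xu \cite{X} obtained equivalences within local and Green-tight Dynkin classes when the resolvent kernel is continuous. Ooi, Tsuchida and Uemura \cite{OTU2} proved continuity on the Dynkin class for the Miyadera metric. Energy distances for non-symmetric forms are considered in \cite{KOTU}.

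The closest work on general smooth measures is \cite{OTU1}. There a compact nest $\{F_k\}$ is fixed, and measures whose restrictions to every $F_k$ lie in $\cS_0$ are compared through $\rho(\one_{F_k}\mu,\one_{F_k}\nu)$. The resulting metric depends on the nest and is not complete, and the passage between convergence of measures and of PCAFs requires additional hypotheses. To our knowledge, no analytic description of the convergence of PCAFs on the whole of $\cS$ was previously available.

In this paper we give such a description for every regular symmetric Dirichlet form $(\cE,\cF)$ on $L^2(E;m)$, in the form of a two-sided inequality. Fix a bounded, strictly positive Borel function $g\in L^2(E;m)$, normalized so that
\[h:=R_1g\qquad\text{satisfies}\qquad \cE_1(h)=\langle g,h\rangle_m=1.\]
Let $\cF_F$ be the space of all $u\in\cF$ vanishing q.e.\ outside $F$. For $G\subset E$, a closed set $F$ and $\mu,\nu\in\cS$, put
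\begin{align*}
\Caph(G)&:=\inf\{\cE_1(u):u\in\cF,\ u=h\text{ q.e. on }G\},\\
\rho_F(\mu,\nu)&:=\sup\Big\{\Big|\int u\,d\mu-\int u\,d\nu\Big|:u\in\cF_F\cap L^1(\mu+\nu),\ \cE_1(u)\le1\Big\}\in[0,\infty].
\end{align*}
Thus $\rho_E=\rho$ on $\cS_0$. For $\mu,\nu\in\cS$ and $A,B\in\Ac$ we define
\begin{align}
\dS(\mu,\nu)^2&:=\inf_{F\text{ closed}}\big\{\Caph(E\setminus F)+\rho_F(h\mu,h\nu)^2\big\},\label{eq:dS}\\
\dA(A,B)^2&:=\EE_{gm}\Big[\int_0^\zeta e^{-t}g(X_t)\Big(1\wedge\sup_{s\le t}|A_s-B_s|^2\Big)dt\Big].\label{eq:dA}
\end{align}
Two measures are close in $\dS$ if their difference has small energy outside a set of small capacity. Our main result is the following.

\begin{theorem}\label{main}
Let $\mu,\nu\in\cS$ be arbitrary, with PCAFs $A,B$. Then
\begin{equation}\label{eq:main}
\tfrac17\,\dS(\mu,\nu)\le\dA(A,B)\le7\,\dS(\mu,\nu).
\end{equation}
Both $(\cS,\dS)$ and $(\Ac,\dA)$ are complete separable metric spaces, and $\cS_0$ is dense in $\cS$. In particular, the Revuz map is a homeomorphism from $\cS$ onto $\Ac$.
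\end{theorem}

The next theorem identifies the two topologies and shows that they do not depend on $g$. For $\mu\in\cS$, let $\cE^\mu(u):=\cE(u)+\int u^2d\mu$ on $\cF\cap L^2(\mu)$, and let $w_\mu$ be the minimizer of $\cE_1^\mu(u)-2\langle g,u\rangle_m$.

\begin{theorem}\label{criteria}
For $\mu_n,\mu\in\cS$ with PCAFs $A^n,A$, the following are equivalent.
\begin{enumerate}
\item $\dS(\mu_n,\mu)\to0$.
\item Every subsequence has a further subsequence $\{n_j\}$ for which there is a nest $\{F_k\}$ with $\lim_j\rho_{F_k}(\mu_{n_j},\mu)=0$ for all $k$.
\item Every subsequence has a further subsequence along which $A^n\to A$ locally uniformly on $[0,\zeta)$, $\PP_x$-a.s.\ for q.e.\ $x$.
\item For all $T,\varepsilon>0$ and every probability measure $\eta$ charging no polar set,
\[\PP_\eta\Big(\sup_{t\le T}|A^n_t-A_t|>\varepsilon,\ T<\zeta\Big)\to0.\]
\item $\cE_1(w_{\mu_n}-w_\mu)\to0$.
\item $\cE^{\mu_n}\to\cE^{\mu}$ and $\cE^{2\mu_n}\to\cE^{2\mu}$ in the sense of Mosco.
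\end{enumerate}
\end{theorem}

For Brownian motion, Baxter, Dal Maso and Mosco \cite{BDM} related the variational convergence of $\cE^{\mu_n}$ to the stable convergence of the associated killing times. Dal Maso and Garroni \cite{DG} described variational convergence by the weak convergence of functions of the type $w_{\mu_n}$. Conditions (v) and (vi) are modelled on these works, whose weaker notion of convergence does not imply that the PCAFs converge (Example \ref{exCM}).

We also sharpen \cite[Theorem 1.1]{O} in its own setting. Let $\kappa$ be the killing measure. Following \cite{O}, define for $f\ge0$
\begin{equation}\label{eq:nu0}
\int f\,d\nu_0:=\varlimsup_{t\searrow0}\frac1t\int f(x)\,\EE_x[e^{-2\zeta};\,X_{\zeta-}=\partial,\ \zeta\le t]\,dm(x).
\end{equation}

\begin{theorem}\label{finite}
For $\mu,\nu\in\cS_0$ with PCAFs $A,B$, and for every $\alpha>0$,
\[\tfrac15\,\cE_\alpha(U_\alpha\mu-U_\alpha\nu)\le\EE_{\alpha m+\kappa+\nu_0}\Big[\sup_{t\le1/\alpha}|A_t-B_t|^2\Big]\le640\,\cE_\alpha(U_\alpha\mu-U_\alpha\nu).\]
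\end{theorem}

The norms $\cE_\alpha^{1/2}$ are mutually equivalent, and hence so are their dual norms. Thus, for each $T>0$, $\EE_{m+\kappa+\nu_0}[\sup_{t\le T}|A_t-B_t|^2]$ is comparable to $\rho(\mu,\nu)^2$, with constants depending only on $T$. Ooi's theorem follows. We have not tried to optimize any of the constants.

The main difficulty is the first inequality in \eqref{eq:main}, where an energy bound must be extracted from a bound in probability. The probability that $A-B$ has a large oscillation is an excessive function for an $h$-transformed process, so it is small outside a set of small capacity. Until that set is hit, $A-B$ has exponential tails. Its second moment then controls the energy of $\mu-\nu$ on a slightly smaller set.

Several ingredients are classical. These are the capacity $\Caph$ \cite[Chapter III]{MR}, the use of test functions carried by a nest (see \cite{F}), Kac's moment formula, the truncation proof of the capacitary strong type inequality \cite{Maz} (see \cite{V} for Dirichlet forms), and an iteration of the kind used in Khas'minski\u{\i}'s lemma \cite{K}. The proof of Theorem \ref{finite} starts from the energy identity \cite[Proposition 1.2]{O}.

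The paper is organized as follows. Section \ref{prelim} lists the standard facts we use. Section \ref{metric} introduces the $h$-transform and develops the basic properties of $\dS$. Theorems \ref{main}, \ref{criteria} and \ref{finite} are proved in Sections \ref{mainsec}, \ref{convsec} and \ref{finitesec}. Section \ref{examples} gives examples, and Appendix \ref{app} contains the proof of a technical lemma.

\section{Preliminaries}\label{prelim}
Throughout, $E$ is a locally compact separable metric space, $m$ is a Radon measure of full support, and $(\cE,\cF)$ is a regular symmetric Dirichlet form on $L^2(E;m)$. We write $\cE_\alpha=\cE+\alpha\langle\cdot,\cdot\rangle_m$ and $\cE(u)=\cE(u,u)$. The associated Hunt process $X$ has minimal augmented filtration $\{\cM_t\}$, shifts $\theta_t$, lifetime $\zeta$, cemetery $\partial$, semigroup $P_t$ and resolvent $R_\alpha$. Functions on $E$ vanish at $\partial$, and elements of $\cF$ are represented by quasi-continuous Borel versions. We put $G^c=E\setminus G$, $\sigma_G=\inf\{t>0:X_t\in G\}$ and $\EE_\eta[\,\cdot\,]=\int\EE_x[\,\cdot\,]\,d\eta(x)$.

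Our terminology is that of \cite{CF}. A \emph{nest} is an increasing sequence of closed sets $F_k$ such that $\bigcup_k\cF_{F_k}$ is dense in $\cF$. A set is \emph{polar} if it misses all members of some nest. A function is \emph{quasi-continuous} if it is finite and continuous on each member of some nest. A universally measurable $v\ge0$ is \emph{$1$-excessive} if $e^{-t}P_tv\nearrow v$ as $t\searrow0$ outside an $m$-inessential set.

\begin{proposition}[{\cite[\S\S1.3, 3.1, 3.2]{CF}, \cite[\S2.1, Theorem 4.3.1, Lemma 5.1.6]{FOT}}]\label{P1}
\leavevmode
\begin{enumerate}
\item An increasing sequence of closed sets $F_k$ is a nest if and only if $\PP_x(\lim_k\sigma_{F_k^c}<\zeta)=0$ for q.e.\ $x$. The termwise intersection of two nests is a nest. A set is polar if and only if it lies in a Borel $m$-inessential set.
\item If $u_n\to u$ in $\cF$, then a subsequence converges uniformly on each member of some nest.
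\item For a Borel set $G$ and $u\in\cF$, the function $H_Gu(x):=\EE_x[e^{-\sigma_G}u(X_{\sigma_G})]$ is a quasi-continuous version of the projection of $u$ onto the $\cE_1$-orthogonal complement of $\cF_{G^c}$.
\end{enumerate}
\end{proposition}

A positive Borel measure is \emph{smooth} if it charges no polar set and is finite on each member of some nest. A Radon measure $\mu$ belongs to $\cS_0$ if $v\mapsto\int v\,d\mu$ is $\cE_1$-bounded on $\cF\cap C_c(E)$. In that case $\mu$ is smooth, $\cF\subset L^1(\mu)$, and the potential $U_\alpha\mu\in\cF$ satisfies $\cE_\alpha(U_\alpha\mu,v)=\int v\,d\mu$ for all $v\in\cF$. The finite measures in $\cS_0$ with bounded $1$-potential form the class $\cS_{00}$.

\begin{proposition}[{\cite[Theorems 2.2.1, 2.2.4]{FOT}}]\label{P2}
\leavevmode
\begin{enumerate}
\item If $u\in\cF$ and $\cE_\alpha(u,v)\ge0$ for all non-negative $v\in\cF$, then $u=U_\alpha\eta$ for some $\eta\in\cS_0$.
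\item For $\mu\in\cS$ there is a nest of compact sets $F_k$ with $\one_{F_k}\mu\in\cS_{00}$.
\end{enumerate}
\end{proposition}

A \emph{PCAF} is an adapted continuous $[0,\infty]$-valued process $A$ with $A_0=0$ that is finite on $[0,\zeta)$, is constant on $[\zeta,\infty)$, and satisfies $A_{t+s}=A_t+A_s\circ\theta_t$. These properties are required on a shift-invariant defining set, which has full $\PP_x$-measure for all $x$ outside an $m$-inessential exceptional set. PCAFs that agree $\PP_m$-a.e.\ are identified.

\begin{proposition}[{\cite[\S4.1, \S5.1]{CF}, \cite[\S4.5, \S5.1]{FOT}}]\label{P3}
There is a bijection $\mu\mapsto A$ from $\cS$ onto $\Ac$, the Revuz map, determined by
\[\int f\,d\mu=\lim_{t\searrow0}\frac1t\,\EE_m\Big[\int_0^tf(X_s)\,dA_s\Big],\qquad f\ge0\text{ Borel}.\]
Put $R_\alpha\mu(x):=\EE_x[\int_0^\infty e^{-\alpha t}dA_t]$ for $\alpha>0$. Then the following hold.
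\begin{enumerate}
\item $R_\alpha\mu=U_\alpha\mu$ q.e.\ for $\mu\in\cS_0$, and $\int R_\alpha\mu\,d\nu=\int R_\alpha\nu\,d\mu$ for $\mu,\nu\in\cS$. If $f\ge0$ is Borel and $f\mu\in\cS$, then the PCAF of $f\mu$ is $\int_0^\cdot f(X_s)dA_s$.
\item The killing measure is smooth, and $R_\alpha\kappa(x)=\EE_x[e^{-\alpha\zeta};X_{\zeta-}\in E]$ q.e.
\item For $\mu\in\cS$, $\cE^\mu$ is a Dirichlet form with semigroup $P^\mu_tf(x)=\EE_x[e^{-A_t}f(X_t)]$.
\end{enumerate}
\end{proposition}

Mosco convergence of forms is equivalent to strong convergence of their semigroups in $L^2(E;m)$, and also to that of their resolvents \cite{Mo}. Finally, optional projection gives, for a stopping time $\tau$ and a random variable $W\ge0$,
\begin{equation}\label{eq:opt}
\EE_x\Big[\int_0^\tau e^{-\alpha s}\,W\circ\theta_s\,dA_s\Big]=\EE_x\Big[\int_0^\tau e^{-\alpha s}\,\EE_{X_s}[W]\,dA_s\Big]\quad\text{q.e.}
\end{equation}

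\section{A metric on the space of smooth measures}\label{metric}
The function $h$ is bounded, strictly positive, quasi-continuous and $1$-excessive, and $\pi:=gh\,m$ is a probability measure. Let $\xi$ denote the second coordinate on $\Omega\times(0,\infty)$. We define probability measures on this space by
\[\QQ_x[W_\xi]:=\frac1{h(x)}\EE_x\Big[\int_0^\zeta e^{-t}g(X_t)W_t\,dt\Big],\qquad\QQ:=\int\QQ_x\,d\pi(x),\]
where $W$ is any non-negative measurable process. Under $\QQ_x$ we have $\xi<\zeta$, and $X$ killed at $\xi$ is the $h$-transform of the $1$-subprocess. Writing $Z^*_t:=\sup_{s\le t}|Z_s|$ for a process $Z$, we have
\[\dA(A,B)=\|1\wedge(A-B)^*_\xi\|_{L^2(\QQ)}.\]
Since $g>0$ and PCAFs are continuous and constant after $\zeta$, this shows that $\dA$ is a metric on $\Ac$.

Let $S$ be an $\{\cM_t\}$-stopping time and let $Y\ge0$ be $\cM_S$-measurable. The strong Markov property of $X$ gives
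\begin{equation}\label{eq:markov}
\begin{split}
\QQ_x\big[Y\,W_{\xi-S}(\theta_S\omega);S<\xi\big]&=\frac1{h(x)}\EE_x\big[Ye^{-S}h(X_S)\,\QQ_{X_S}[W_\xi]\big]\\
&=\QQ_x\big[Y\,\QQ_{X_S}[W_\xi];S<\xi\big].
\end{split}
\end{equation}

On the analytic side, set $\cF^h:=\{f:hf\in\cF\}$ and $\cE^h(f,v):=\cE_1(hf,hv)$. Define the positive measures
\[J_t(dx,dy):=\frac{e^{-t}}t\,h(x)h(y)P_t(x,dy)m(dx),\qquad\pi_t:=\frac1t\,h\,(h-e^{-t}P_th)\,m.\]
The measure $J_t$ is symmetric. Expanding $t^{-1}\langle hf-e^{-t}P_t(hf),hv\rangle_m$, we obtain
\begin{equation}\label{eq:approx}
\cE^h(f,v)=\lim_{t\searrow0}\Big\{\frac12\iint(f(x)-f(y))(v(x)-v(y))\,dJ_t+\int fv\,d\pi_t\Big\}.
\end{equation}
A function $f\in L^2(h^2m)$ lies in $\cF^h$ exactly when this limit is finite for $v=f$. Hence $\cF^h$ is stable under normal contractions, and its bounded elements form an algebra. Moreover $1\in\cF^h$ and $\cE^h(f,1)=\int f\,d\pi$.

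\begin{lemma}\label{cap}
\leavevmode
\begin{enumerate}
\item For a Borel set $G$, $\Caph(G)=\cE_1(H_Gh)=\langle g,H_Gh\rangle_m=\QQ(\sigma_G<\xi)$. In particular, $\Caph$ is countably subadditive on Borel sets.
\item An increasing sequence of closed sets $F_k$ is a nest if and only if $\Caph(F_k^c)\to0$.
\item Let $0\le p\le1$ and let $hp$ be $1$-excessive. Then $p$ is quasi-continuous, $p\in\cF^h$, and
\[\cE^h(p)\le\int p\,d\pi,\qquad\Caph(\{p>1/2\})\le2\int p\,d\pi.\]
\item For $f\in\cF^h$, let $f^*$ be the supremum of $|f(X_t)|$ over rational $t\in(0,\xi)$. Then $\QQ[(f^*)^2]\le12\,\cE^h(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $\Caph(G)$ is the squared distance from $h$ to $\cF_{G^c}$. By Proposition \ref{P1}(iii), it equals $\cE_1(H_Gh)=\cE_1(H_Gh,h)=\langle g,H_Gh\rangle_m$. By \eqref{eq:markov}, $\QQ_x(\sigma_G<\xi)=H_Gh(x)/h(x)$.

(ii) Let $\sigma=\lim_k\sigma_{F_k^c}$. The functions $H_{F_k^c}h$ decrease to $\EE_\cdot[\int_\sigma^\infty e^{-t}g(X_t)dt]$. By Proposition \ref{P1}(i), this limit vanishes q.e.\ if and only if $\{F_k\}$ is a nest. If it vanishes q.e., then $\langle g,H_{F_k^c}h\rangle_m\to0$. Conversely, if $\cE_1(H_{F_k^c}h)\to0$, then it vanishes q.e.\ by Proposition \ref{P1}(ii).

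(iii) If $0\le v\le h$ and $e^{-t}P_tv\le v$ for all $t$, then
\[\frac1t\langle v-e^{-t}P_tv,v\rangle_m\le\frac1t\langle v-e^{-t}P_tv,h\rangle_m=\frac1t\langle v,h-e^{-t}P_th\rangle_m\longrightarrow\langle v,g\rangle_m.\]
So $v\in\cF$ and $\cE_1(v)\le\langle v,g\rangle_m$. Taking $v=hp$ gives the first bound. The quasi-continuous functions $\beta R_{\beta+1}(hp)$ converge to $hp$ both in $\cF$ and q.e.\ as $\beta\to\infty$. Hence $hp$, and with it $p$, is quasi-continuous. Taking $v=h\wedge2hp$ gives the second bound.

(iv) For $j\in\mathbb Z$ put $f_j:=|f|\wedge2^j-|f|\wedge2^{j-1}$. Then $\sum_jf_j=|f|$ and $\sum_j|f_j(x)-f_j(y)|\le|f(x)-f(y)|$. Thus $\sum_j\cE^h(f_j)\le\cE^h(f)$ by \eqref{eq:approx}. Since $2^{1-j}f_j=1$ on $\{|f|>2^j\}$, part (i) gives $\QQ(f^*>2^j)\le4^{1-j}\cE^h(f_j)$. Therefore
\[\QQ[(f^*)^2]\le\sum_j(4^{j+1}-4^j)\,\QQ(f^*>2^j)\le12\,\cE^h(f).\qedhere\]
\end{proof}

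\begin{definition}
A compact set $F$ is \emph{admissible} for finitely many given smooth measures if $\inf_Fh>0$ and the restriction to $F$ of each of these measures belongs to $\cS_{00}$.
\end{definition}

Closed subsets of admissible sets are admissible. By Proposition \ref{P2}(ii) and the quasi-continuity of $h$, there is a nest of admissible sets.

\begin{lemma}\label{triangle}
The infimum in \eqref{eq:dS} may be restricted to sets that are admissible for any given finite family of smooth measures. The function $\dS$ is symmetric, is bounded by $1$, and satisfies the triangle inequality.
\end{lemma}

\begin{proof}
Let $\{K_k\}$ be a nest of admissible sets. Replacing $F$ by $F\cap K_k$ does not increase $\rho_F$, and increases $\Caph(F^c)$ by at most $\Caph(K_k^c)$, which tends to $0$. This proves the first claim. Symmetry is clear, and $F=\emptyset$ gives $\dS\le1$.

Let $F_1,F_2$ be admissible for $\mu,\nu,\eta$, and put $F=F_1\cap F_2$. Write $c_i=\Caph(F_i^c)$, $r_1=\rho_{F_1}(h\mu,h\nu)$ and $r_2=\rho_{F_2}(h\nu,h\eta)$. Since $\cF_F\subset L^1(\mu+\nu+\eta)$, we have $\rho_F(h\mu,h\eta)\le r_1+r_2$. Hence
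\[\dS(\mu,\eta)\le\sqrt{c_1+c_2+(r_1+r_2)^2}\le\sqrt{c_1+r_1^2}+\sqrt{c_2+r_2^2},\]
and we take the infimum over $F_1$ and $F_2$.
\end{proof}

The next lemma, proved in Appendix \ref{app}, allows us to remove the weight $h$ locally.

\begin{lemma}\label{weight}
For $\mu,\nu\in\cS$ and a closed set $F$, we have $\rho_F(h\mu,h\nu)\le\|g\|_\infty\,\rho_F(\mu,\nu)$. If $h\ge\delta>0$ on $F$, then also $\rho_F(\mu,\nu)\le\sqrt2\,\delta^{-1}\rho_F(h\mu,h\nu)$.
\end{lemma}

Taking $F=E$ gives
\begin{equation}\label{eq:drho}
\dS(\mu,\nu)\le\|g\|_\infty\,\rho(\mu,\nu),\qquad\mu,\nu\in\cS_0.
\end{equation}

\section{Bi-Lipschitz continuity of the Revuz map}\label{mainsec}
Let $\mu,\nu\in\cS$ have PCAFs $A,B$ with a common exceptional set $N$, and put $Z=A-B$ on $[0,\zeta)$. We first compare energy with the size of $Z$ up to the exit time from an admissible set.

\begin{proposition}\label{stopped}
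Let $F$ be admissible for $\mu,\nu$. Put $\tau:=\sigma_{F^c}$ and $\psi:=1-H_{F^c}h/h$.
\begin{enumerate}
\item $\QQ[(Z^*_{\tau\wedge\xi})^2]\le40\,\rho_F(h\mu,h\nu)^2$.
\item If $F'\subset F$ is closed and $\psi\ge1/2$ on $F'$, then $\rho_{F'}(h\mu,h\nu)^2\le2\,\QQ[Z_{\tau\wedge\xi}^2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the first two moments.} For a bounded Borel function $b$, set
\[Vb(x):=\EE_x\Big[\int_0^\tau e^{-s}b(X_s)\,dZ_s\Big].\]
We have $X_s\in F$ for $s<\tau\wedge\zeta$. The strong Markov property therefore gives $Vb=U-H_{F^c}U$ q.e., where $U=U_1(b\one_F\mu)-U_1(b\one_F\nu)$ is defined by linearity. So $Vb$ is bounded q.e., and by Proposition \ref{P1}(iii),
\begin{equation}\label{eq:V}
Vb\in\cF_F,\qquad\cE_1(Vb,v)=\int_Fvb\,d(\mu-\nu)\quad\text{for }v\in\cF_F.
\end{equation}
Let $u$ be a bounded Borel version of $Vh$ vanishing outside $F$, and put $f:=u/h$. Since $\inf_Fh>0$, $f$ is a bounded element of $\cF^h$. By \eqref{eq:V},
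\begin{equation}\label{eq:frho}
\cE^h(f)=\cE_1(u)=\rho_F(h\mu,h\nu)^2.
\end{equation}
Fubini's theorem and \eqref{eq:opt} give, for q.e.\ $x$,
\begin{equation}\label{eq:first}
h(x)\,\QQ_x[Z_{\tau\wedge\xi}]=\EE_x\Big[\int_0^\tau\int_s^\infty e^{-t}g(X_t)\,dt\,dZ_s\Big]=u(x).
\end{equation}
Equivalently, $W:=\int_0^\zeta e^{-t}g(X_t)Z_{\tau\wedge t}\,dt$ satisfies $\EE_x[W]=u(x)$. We have $Z_{\tau\wedge t}^2=2\int_0^{\tau\wedge t}(Z_{\tau\wedge t}-Z_s)\,dZ_s$, and $\tau=s+\tau\circ\theta_s$ on $\{s<\tau\}$. Hence
\[h(x)\,\QQ_x[Z_{\tau\wedge\xi}^2]=2\,\EE_x\Big[\int_0^\tau e^{-s}\,W\circ\theta_s\,dZ_s\Big]=2Vu(x).\]
These integrals converge absolutely, because the same computations with $A+B$ in place of $Z$ give bounded functions.

The function $h\psi$ is the projection of $h$ onto $\cF_F$. Also $0\le\psi\le1$, so $\psi u=h\psi f$ and $hf^2$ belong to $\cF_F$. Using \eqref{eq:V} first with $b=u$ and then with $b=h$, we get
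\begin{equation}\label{eq:second}
\QQ[Z_{\tau\wedge\xi}^2]=2\langle g,Vu\rangle_m=2\cE_1(h\psi,Vu)=2\int_Fh\psi u\,d(\mu-\nu)=2\cE^h(f,\psi f).
\end{equation}

\emph{Step 2: the second moment as a localized energy.} For bounded $\chi\in\cF^h$, put $\Gamma(\chi):=2\cE^h(f,\chi f)-\cE^h(f^2,\chi)$. By \eqref{eq:approx},
\begin{equation}\label{eq:Gamma}
\Gamma(\chi)=\lim_{t\searrow0}\Big\{\frac12\iint(\chi(x)+\chi(y))(f(x)-f(y))^2\,dJ_t+\int\chi f^2\,d\pi_t\Big\}.
\end{equation}
In particular $\Gamma(\psi)\le\Gamma(1)=2\cE^h(f)-\int f^2d\pi$. Since $hf^2\in\cF_F$, we have $\cE^h(f^2,\psi)=\cE^h(f^2,1)=\int f^2d\pi$. Thus \eqref{eq:second} reads $\QQ[Z^2_{\tau\wedge\xi}]=\Gamma(\psi)+\int f^2d\pi$, and
\begin{equation}\label{eq:sandwich}
\Gamma(\psi)\le\QQ[Z_{\tau\wedge\xi}^2]\le2\cE^h(f).
\end{equation}

\emph{Step 3: proof of} (ii). Write an element of $\cF_{F'}$ as $hv$, where $v\in\cF^h$ vanishes outside $F'$. If $v(x)\ne v(y)$, then $2(\psi(x)+\psi(y))\ge1$. If $v(x)\neq0$, then $2\psi(x)\ge1$. Apply the Cauchy--Schwarz inequality in \eqref{eq:approx}, integrating only over these sets, and compare with \eqref{eq:Gamma}. This yields
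\[\Big(\int_F(hv)\,h\,d(\mu-\nu)\Big)^2=\cE^h(f,v)^2\le2\,\Gamma(\psi)\,\cE_1(hv).\]
Now (ii) follows from \eqref{eq:sandwich}.

\emph{Step 4: proof of} (i). Let $\mathcal G_t$ be generated by $\cM_t$ and the events $\{\xi\le s\}$, $s\le t$. On $\{t<\xi\}$, the $\sigma$-fields $\mathcal G_t$ and $\cM_t$ have the same trace. By \eqref{eq:markov} and \eqref{eq:first},
\[\QQ[Z_{\tau\wedge\xi}\mid\mathcal G_t]=Z_{t\wedge\tau\wedge\xi}+f(X_t)\one_{\{t<\tau\wedge\xi\}}.\]
We apply Doob's inequality along the positive rationals and use the continuity of $Z$. With \eqref{eq:sandwich} and Lemma \ref{cap}(iv), we obtain
\[\|Z^*_{\tau\wedge\xi}\|_{L^2(\QQ)}\le2\|Z_{\tau\wedge\xi}\|_{L^2(\QQ)}+\|f^*\|_{L^2(\QQ)}\le(\sqrt8+\sqrt{12})\sqrt{\cE^h(f)}.\]
Since $(\sqrt8+\sqrt{12})^2<40$, (i) follows from \eqref{eq:frho}.
\end{proof}

To choose $F$, we use the oscillation $\osc_IZ:=\sup_{r,s\in I}|Z_r-Z_s|$. Note that $Z^*_t\le\osc_{[0,t]}Z\le2Z_t^*$.

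\begin{lemma}\label{osc}
Let $\Phi:[0,\infty)\to[0,1]$ be non-decreasing and left-continuous, and put $p(x):=\QQ_x[\Phi(\osc_{[0,\xi]}Z)]$ for $x\notin N$. Then $hp$ is $1$-excessive.
\end{lemma}

\begin{proof}
By \eqref{eq:markov} and additivity, $e^{-t}P_t(hp)(x)=h(x)\,\QQ_x[\Phi(\osc_{[t,\xi]}Z);t<\xi]$. Since $Z$ is continuous, this increases to $h(x)p(x)$ as $t\searrow0$.
\end{proof}

\begin{lemma}\label{fast}
If $A^n,B^n\in\Ac$ and $\dA(A^n,B^n)\le4^{-n}$, then for q.e.\ $x$, $\PP_x$-a.s.,
\[\sum_n(A^n-B^n)^*_t<\infty\quad\text{for all }t<\zeta.\]
\end{lemma}

\begin{proof}
Put $p_n(x):=\QQ_x[1\wedge\osc_{[0,\xi]}(A^n-B^n)]$. Lemmas \ref{osc} and \ref{cap}(iii) give $\cE_1(hp_n)\le\int p_n\,d\pi\le2\cdot4^{-n}$. So $\sum_nhp_n$ converges in $\cF$. Its terms are non-negative and quasi-continuous, so the sum is finite q.e. For such $x$, $\sum_n(A^n-B^n)^*_\xi<\infty$ holds $\QQ_x$-a.s. Since $g>0$, the series in the statement is $\PP_x$-a.s.\ finite for almost every $t<\zeta$. By monotonicity it is finite for every $t<\zeta$.
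\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The upper bound.} For admissible $F$, Lemma \ref{cap}(i) and Proposition \ref{stopped}(i) give
\[\dA(A,B)^2\le\QQ(\tau<\xi)+\QQ[(Z^*_{\tau\wedge\xi})^2]\le\Caph(F^c)+40\,\rho_F(h\mu,h\nu)^2.\]
By Lemma \ref{triangle}, $\dA(A,B)^2\le40\,\dS(\mu,\nu)^2$.

\emph{The lower bound.} Put $\varepsilon:=\dA(A,B)^2$ and $p(x):=\QQ_x(\osc_{[0,\xi]}Z>1)$. Then
\[\int p\,d\pi\le\QQ(Z_\xi^*>1/2)\le4\varepsilon.\]
By Lemmas \ref{osc} and \ref{cap}(iii), $p$ is quasi-continuous and $\Caph(\{p>1/2\})\le8\varepsilon$. Fix $\delta>0$. Choose an admissible set $K\subset E\setminus N$ on which $p$ is continuous, with $\Caph(K^c)\le\delta$. Then $F:=K\cap\{p\le1/2\}$ is admissible and
\begin{equation}\label{eq:capF}
\Caph(F^c)\le8\varepsilon+\delta.
\end{equation}

Let $\tau,\psi$ be as in Proposition \ref{stopped}, and put $Y_t:=Z^*_{\tau\wedge t}$. We claim that
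\begin{equation}\label{eq:tail}
\QQ_x(Y_\xi>j)\le2^{1-j}\,\QQ_x(Z^*_\xi>1),\qquad x\notin N,\quad j=1,2,\dots.
\end{equation}
The case $j=1$ is clear. Suppose that \eqref{eq:tail} holds for $j$. Then $\QQ_y(Y_\xi>j)\le2^{1-j}p(y)\le2^{-j}$ for all $y\in F$. Let $S:=\inf\{t<\zeta:|Z_t|>1\}$, so that $\{S<\xi\}=\{Z_\xi^*>1\}$. On the event $\{Y_\xi>j+1\}$ we have
\[S<\tau\wedge\xi,\qquad X_S\in F,\qquad|Z_S|=1,\qquad Y_{\xi-S}(\theta_S\omega)>j.\]
Hence \eqref{eq:markov} gives $\QQ_x(Y_\xi>j+1)\le2^{-j}\QQ_x(S<\xi)$, which proves the claim.

Integrating \eqref{eq:tail} against $\pi$ gives $\QQ(Y_\xi>j)\le2^{1-j}\varepsilon$. Therefore
\begin{equation}\label{eq:eleven}
\QQ[Y_\xi^2]\le\QQ[1\wedge Y_\xi^2]+\sum_{j\ge1}(2j+1)\,\QQ(Y_\xi>j)\le11\varepsilon.
\end{equation}

The function $h(1-\psi)=H_{F^c}h$ is $1$-excessive. By Lemma \ref{cap}(i), (iii) and \eqref{eq:capF},
\[\Caph(\{\psi<1/2\})\le2\int(1-\psi)\,d\pi=2\Caph(F^c)\le16\varepsilon+2\delta.\]
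Choose a closed set $K'$ on which $\psi$ is continuous, with $\Caph(E\setminus K')\le\delta$. The set $F':=K'\cap\{\psi\ge1/2\}$ is closed. It lies in $F$, because $\psi=0$ on the open set $F^c$. Proposition \ref{stopped}(ii) and \eqref{eq:eleven} now give
\[\dS(\mu,\nu)^2\le\Caph(E\setminus F')+\rho_{F'}(h\mu,h\nu)^2\le16\varepsilon+3\delta+22\varepsilon.\]
Letting $\delta\searrow0$ yields $\dS(\mu,\nu)^2\le38\,\dA(A,B)^2$. This completes the proof of \eqref{eq:main}. Together with Lemma \ref{triangle}, it shows that $\dS$ is a metric.

\emph{Completeness.} Take a Cauchy sequence in $(\Ac,\dA)$ and pass to a subsequence with $\dA(A^n,A^{n+1})\le4^{-n}$. Let $\Lambda$ be the set of paths that lie in the defining sets of all $A^n$ and along which $A^n$ converges locally uniformly on $[0,\zeta)$. By additivity, $\theta_t\Lambda\subset\Lambda$. By Lemma \ref{fast} and Proposition \ref{P1}(i), $\PP_x(\Lambda)=1$ outside an $m$-inessential set.

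On $\Lambda$, define $A_t:=\lim_nA^n_t$ for $t<\zeta$ and $A_t:=\lim_{s\nearrow\zeta}A_s\in[0,\infty]$ for $t\ge\zeta$, with $A\equiv0$ if $\zeta=0$. This process is adapted, continuous, and finite on $[0,\zeta)$. The identity $A_{t+s}=A_t+A_s\circ\theta_t$ is inherited from $A^n$ when $t+s<\zeta$. It extends to $t<\zeta\le t+s$ by letting $s\nearrow\zeta-t$, and it is trivial for $t\ge\zeta$. So $A\in\Ac$, and $\dA(A^n,A)\to0$ by bounded convergence. Thus $\Ac$ is complete, and by \eqref{eq:main} so is $\cS$.

\emph{Separability.} Let $\mu\in\cS$ and let $\{F_k\}$ be a nest of admissible sets. Then $\dS(\one_{F_k}\mu,\mu)^2\le\Caph(F_k^c)\to0$, so $\cS_0$ is dense. The space $(\cS_0,\rho)$ is isometric to a subset of the separable space $\cF$. Separability of $\cS$, and hence of $\Ac$, follows from \eqref{eq:drho}.
\end{proof}

Because the constants in \eqref{eq:main} are absolute, scaling also determines the moments of $A-B$ up to order two, whether or not they are finite.

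\begin{corollary}\label{moments}
For $\mu,\nu\in\cS$ with PCAFs $A,B$, put
\[I_p:=\frac{p(2-p)}2\int_0^\infty\lambda^{p-1}\dS\Big(\frac\mu\lambda,\frac\nu\lambda\Big)^2d\lambda\quad(0<p<2),\qquad I_2:=\sup_{\lambda>0}\lambda^2\dS\Big(\frac\mu\lambda,\frac\nu\lambda\Big)^2.\]
Then $I_p/49\le\QQ[\sup_{t\le\xi}|A_t-B_t|^p]\le49\,I_p$ for $0<p\le2$.
\end{corollary}

\begin{proof}
For $z\ge0$ and $0<p<2$,
\[z^p=\frac{p(2-p)}2\int_0^\infty\lambda^{p-1}\Big(1\wedge\frac{z^2}{\lambda^2}\Big)d\lambda,\]
while $\lambda^2(1\wedge z^2/\lambda^2)$ increases to $z^2$ as $\lambda\to\infty$. Put $z=Z^*_\xi$, integrate with respect to $\QQ$, and apply \eqref{eq:main} to $\mu/\lambda$ and $\nu/\lambda$.
\end{proof}

\section{Necessary and sufficient conditions for the convergence of PCAFs}\label{convsec}
The minimizer $w_\mu$ is the $1$-resolvent of $\cE^\mu$ applied to $g$. By Proposition \ref{P3}(iii),
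\[w_\mu(x)=\EE_x\Big[\int_0^\zeta e^{-t-A_t}g(X_t)\,dt\Big]=h(x)\,\QQ_x[e^{-A_\xi}].\]
We use the version given by this formula, modified on a polar set so that it is Borel and $0<w_\mu\le h$. The next lemma shows in particular that this version is quasi-continuous.

\begin{lemma}\label{wlemma}
For $\mu\in\cS$ with PCAF $A$, we have $w_\mu\mu\in\cS_0$ and
\[U_1(w_\mu\mu)=h-w_\mu\ \text{ q.e.},\qquad\cE_1(w_\mu)=\QQ[(1-A_\xi)e^{-A_\xi}].\]
\end{lemma}

\begin{proof}
By \eqref{eq:opt} and Fubini's theorem, for q.e.\ $x$,
\[R_1(w_\mu\mu)(x)=\EE_x\Big[\int_0^\zeta e^{-t}g(X_t)\int_0^te^{-(A_t-A_s)}dA_s\,dt\Big]=h(x)-w_\mu(x).\]
Let $\{F_k\}$ be a nest of admissible sets and put $\eta_k:=\one_{F_k}w_\mu\mu\in\cS_0$. Then $U_1\eta_k\le h$, so
\[\cE_1(U_1\eta_k)\le\int h\,d\eta_k=\langle g,U_1\eta_k\rangle_m\le1.\]
By monotone convergence, $\int|v|w_\mu\,d\mu\le\sqrt{\cE_1(v)}$ for all $v\in\cF$. Hence $w_\mu\mu\in\cS_0$, and the first identity follows.

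For $\lambda>0$, put
\[\Psi(\lambda):=\QQ[e^{-\lambda A_\xi}]=\langle g,w_{\lambda\mu}\rangle_m=\max_v\Big\{2\langle g,v\rangle_m-\cE_1(v)-\lambda\int v^2d\mu\Big\}.\]
Taking $v=w_\mu$ gives $\Psi(\lambda)\ge\Psi(1)-(\lambda-1)\int w_\mu^2d\mu$. Since $\Psi$ is differentiable, $\int w_\mu^2d\mu=-\Psi'(1)=\QQ[A_\xi e^{-A_\xi}]$. Subtracting this from $\cE_1^\mu(w_\mu)=\Psi(1)$ gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
By Theorem \ref{main}, (i) is equivalent to $\dA(A^n,A)\to0$.

(i)$\Rightarrow$(ii). From a given subsequence, choose $n_j$ and closed sets $C_j$ with
\[\Caph(C_j^c)+\rho_{C_j}(h\mu_{n_j},h\mu)^2\le2^{-j}.\]
Let $\{K_k\}$ be a nest with $\inf_{K_k}h>0$, and put $F_k:=K_k\cap\bigcap_{j\ge k}C_j$. By Lemma \ref{cap}, $\{F_k\}$ is a nest. For $j\ge k$ we have $\rho_{F_k}(h\mu_{n_j},h\mu)^2\le2^{-j}$, and Lemma \ref{weight} gives (ii).

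(ii)$\Rightarrow$(i). By Lemma \ref{weight}, $\varlimsup_j\dS(\mu_{n_j},\mu)^2\le\Caph(F_k^c)$ for every $k$. The right-hand side tends to $0$.

(i)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i). The first implication follows from Lemma \ref{fast}, and the second from bounded convergence. For the third, take $\eta=\pi$ and note that $\QQ$ is absolutely continuous with respect to $\one_{\{t<\zeta\}}\PP_\pi(d\omega)e^{-t}dt$.

(iii)$\Rightarrow$(v). By dominated convergence along subsequences, $w_{\mu_n}\to w_\mu$ in $L^2(E;m)$. By Lemma \ref{wlemma} and bounded convergence, $\cE_1(w_{\mu_n})\to\cE_1(w_\mu)$. Hence $w_{\mu_n}\to w_\mu$ weakly in $\cF$, and therefore strongly.

(v)$\Rightarrow$(iii). Write $w_n=w_{\mu_n}$ and $w=w_\mu$. By Lemma \ref{wlemma}, $\rho(w_n\mu_n,w\mu)\to0$. We use \eqref{eq:drho} and the implication (i)$\Rightarrow$(iii). Any subsequence then has a further subsequence along which
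\[C^n_t:=\int_0^tw_n(X_s)\,dA^n_s\longrightarrow C_t:=\int_0^tw(X_s)\,dA_s\]
locally uniformly on $[0,\zeta)$, $\PP_x$-a.s.\ for q.e.\ $x$. By Proposition \ref{P1}(ii), we may also assume that $w_n\to w$ uniformly on each member of a nest of compact sets $F_k$ on which $w$ is continuous and strictly positive.

Fix a path along which $C^n\to C$ and $\lim_k\sigma_{F_k^c}\ge\zeta$, and let $t<\zeta$. On $[0,t]$ the path stays in one $F_k$. Hence $1/w_n(X_s)\to1/w(X_s)$ uniformly on $[0,t]$, and the limit is bounded with at most countably many discontinuities. The measures $dC^n$ converge weakly on $[0,t]$ to the atomless measure $dC$. Consequently
\[A^n_t=\int_0^t\frac{dC^n_s}{w_n(X_s)}\longrightarrow\int_0^t\frac{dC_s}{w(X_s)}=A_t.\]
Since each $A^n$ is non-decreasing and $A$ is continuous, the convergence is locally uniform on $[0,\zeta)$.

(iii)$\Rightarrow$(vi). Let $f\in L^2(E;m)$ and $\lambda,t>0$. Along the subsequences in (iii), $P_t^{\lambda\mu_n}f\to P_t^{\lambda\mu}f$ $m$-a.e. These functions are dominated by $P_t|f|$, so the whole sequence converges in $L^2(E;m)$.

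(vi)$\Rightarrow$(i). Fix $t>0$. Let $\PP^t$ be the completion of the finite measure $g(X_0)g(X_t)\PP_m$ on $\sigma(X_s:s\le t)$. The products $\prod_{i=0}^kf_i(X_{t_i})$, with $0=t_0<\dots<t_k=t$ and bounded Borel $f_i$, span a dense subspace of $L^2(\PP^t)$. By the Markov property,
\[\int e^{-A^n_t}\prod_{i=0}^kf_i(X_{t_i})\,d\PP^t=\Big\langle gf_0,\ P^{\mu_n}_{t_1}\big(f_1P^{\mu_n}_{t_2-t_1}(\cdots P^{\mu_n}_{t_k-t_{k-1}}(f_kg))\big)\Big\rangle_m.\]
The first convergence in (vi) thus implies $e^{-A^n_t}\to e^{-A_t}$ weakly in $L^2(\PP^t)$. The squared norm of $e^{-A^n_t}$ is $\langle g,P_t^{2\mu_n}g\rangle_m$, and by the second convergence it tends to that of $e^{-A_t}$. So the convergence is strong, and $A^n_t\to A_t$ in $\PP_\pi$-probability on $\{t<\zeta\}$.

By a diagonal argument, every subsequence has a further subsequence along which, $\PP_\pi$-a.s., $A^n_t\to A_t$ for all rational $t<\zeta$. As above, the convergence is then locally uniform on $[0,\zeta)$. Bounded convergence gives $\dA(A^n,A)\to0$.
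\end{proof}

The following corollary locates the topology of \cite{NTTU,O} relative to ours.

\begin{corollary}
For $\mu_n,\mu\in\cS_0$, $\rho(\mu_n,\mu)\to0$ if and only if $\dS(\mu_n,\mu)\to0$ and $\cE_1(U_1\mu_n)\to\cE_1(U_1\mu)$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq:drho}. Conversely, along a subsequence as in Theorem \ref{criteria}(ii), $\cE_1(U_1\mu_{n_j},v)\to\cE_1(U_1\mu,v)$ for all $v$ in the dense set $\bigcup_k\cF_{F_k}$. Since the norms converge, $U_1\mu_{n_j}\to U_1\mu$ in $\cF$.
\end{proof}

\section{Two-sided estimates for measures of finite energy integrals}\label{finitesec}
Fix $\alpha>0$, and put $\beta=2\alpha$, $T=1/\alpha$ and $\widetilde A_t:=\int_0^te^{-\alpha s}dA_s$. For $f\ge0$, define
\[L(f):=\beta\int f\,dm+\int f\,d\kappa+\int f\,d\nu_0.\]
This functional is subadditive, positively homogeneous, and monotone with respect to $(m+\kappa)$-a.e.\ inequalities. The second assertion below is the energy identity of \cite[Proposition 1.2]{O}. Since $L$ need not be additive, we include the proof in the form we require.

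\begin{lemma}\label{mass}
For $\eta\in\cS$, $L(R_\beta\eta)=\eta(E)$. For $\mu,\nu\in\cS_0$ with PCAFs $A,B$,
\[L\big(\EE_\cdot[(\widetilde A_\infty-\widetilde B_\infty)^2]\big)=2\,\cE_\alpha(U_\alpha\mu-U_\alpha\nu).\]
\end{lemma}

\begin{proof}
Let $\varphi(x):=\EE_x[e^{-\beta\zeta};X_{\zeta-}=\partial]$ and
\[b_t(x):=\frac1t(\varphi-e^{-\beta t}P_t\varphi)(x)=\frac1t\,\EE_x[e^{-\beta\zeta};X_{\zeta-}=\partial,\ \zeta\le t].\]
Replacing $e^{-2\zeta}$ by $e^{-\beta\zeta}$ does not change the upper limit in \eqref{eq:nu0}. Hence $L(f)=\varlimsup_{t\searrow0}\int f\,d\ell_t$, where $\ell_t:=(\beta+b_t)m+\kappa$. By Proposition \ref{P3}(ii), $\beta R_\beta1+R_\beta\kappa=1-\varphi$ q.e. Also $R_\beta b_t=t^{-1}\int_0^te^{-\beta s}P_s\varphi\,ds\nearrow\varphi$. Therefore
\begin{equation}\label{eq:mass}
\int R_\beta\eta\,d\ell_t=\int(1-\varphi+R_\beta b_t)\,d\eta\nearrow\eta(E)\quad\text{as }t\searrow0.
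\end{equation}
By \eqref{eq:opt}, $\EE_\cdot[\widetilde A_\infty\widetilde B_\infty]=R_\beta\eta$ with $\eta=(U_\alpha\nu)\mu+(U_\alpha\mu)\nu$. This measure has finite mass $2\cE_\alpha(U_\alpha\mu,U_\alpha\nu)$. Expand the square, integrate against $\ell_t$, and apply \eqref{eq:mass} to each of the three terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Put $Z=A-B$, $u=U_\alpha\mu-U_\alpha\nu$, and
\[a(x):=\EE_x[(Z_T^*)^2],\qquad q(x):=\EE_x[\widetilde Z_\infty^2],\qquad I:=\EE_{\alpha m+\kappa+\nu_0}[(Z^*_T)^2].\]
By Lemma \ref{mass}, $L(q)=2\cE_\alpha(u)$.

We first prove the upper bound. Let $v$ be the element of least $\cE_\alpha$-norm in the closed convex set $\{v\in\cF:v\ge|u|\}$. Then $\cE_\alpha(v)\le\cE_\alpha(|u|)\le\cE_\alpha(u)$, and $\cE_\alpha(v,v')\ge0$ for every non-negative $v'\in\cF$. By Proposition \ref{P2}(i), $v=U_\alpha\eta$ for some $\eta\in\cS_0$. Let $C$ be the PCAF of $\eta$. For q.e.\ $x$ and each $t$, $\PP_x$-a.s.,
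\[\widetilde Z_t=\EE_x[\widetilde Z_\infty\mid\cM_t]-e^{-\alpha t}u(X_t),\qquad e^{-\alpha t}|u(X_t)|\le e^{-\alpha t}v(X_t)\le\EE_x[\widetilde C_\infty\mid\cM_t].\]
Doob's inequality gives $\EE_x[\sup_t\widetilde Z_t^2]\le8\,(q(x)+\EE_x[\widetilde C_\infty^2])$. From $Z_t=e^{\alpha t}\widetilde Z_t-\alpha\int_0^te^{\alpha s}\widetilde Z_s\,ds$ we get $Z_T^*\le(2e-1)\sup_t|\widetilde Z_t|$. Since $(2e-1)^2<20$, Lemma \ref{mass} yields
\[I\le L(a)\le160\,\big(2\cE_\alpha(u)+2\cE_\alpha(v)\big)\le640\,\cE_\alpha(u).\]

For the lower bound, note that $\widetilde Z_s=e^{-\alpha s}Z_s+\alpha\int_0^se^{-\alpha t}Z_t\,dt$, so $|\widetilde Z_s|\le Z_T^*$ for $s\le T$. Hence
\begin{equation}\label{eq:split}
|\widetilde Z_\infty|\le Z_T^*+e^{-\alpha s}|\widetilde Z_\infty|\circ\theta_s,\qquad0\le s\le T.
\end{equation}
Take $L^2(\PP_m)$-norms at $s=T$, and use $\int P_Tq\,dm\le\int q\,dm<\infty$. This gives
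\[\int q\,dm\le(1-e^{-1})^{-2}\int a\,dm\le3\int a\,dm.\]
Next, square \eqref{eq:split}, take $\PP_x$-expectations and average over $s\in[0,T]$. We obtain $q\le2a+2\alpha R_\beta q$ q.e. By Lemma \ref{mass} with $\eta=qm$,
\[2\cE_\alpha(u)=L(q)\le2L(a)+2\alpha\int q\,dm\le2L(a)+6\alpha\int a\,dm\le10\,I.\qedhere\]
\end{proof}

\section{Examples}\label{examples}

\begin{example}
The metric $\dS$ is related to $\rho$ as convergence in measure is related to convergence in $L^2$. Let $m$ be the Lebesgue measure on $E=(0,1)$, and let $\cE=0$ and $g=h=1$. The process does not move, and the smooth measures are the measures $f\,dx$ with $0\le f<\infty$ a.e. Here $\Caph=m$ and $\rho_F(f_1dx,f_2dx)=\|\one_F(f_1-f_2)\|_{L^2}$. By inner regularity,
\[\dS(f_1dx,f_2dx)^2=\int_0^11\wedge|f_1-f_2|^2\,dx.\]
Let $I_n$ be intervals whose lengths tend to $0$ and which cover every point infinitely often. Then $\one_{I_n}dx\to0$ even in $\rho$, but $A^n_t=t\one_{I_n}(X_0)$ converges to $0$ from no starting point. So subsequences cannot be avoided in Theorem \ref{criteria}(iii), even within $\cS_0$.
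\end{example}

\begin{example}
Let $X$ be Brownian motion on $\mathbb R$. All points have the same positive capacity, so every nest eventually contains any given compact set. Thus $\cS$ is the set of Radon measures, and Theorem \ref{criteria}(ii) says that $\rho_{[-k,k]}(\mu_n,\mu)\to0$ for all $k$. The unit ball of $H_0^1(-k,k)$ is compact for the uniform norm, so this is vague convergence. For instance, $\delta_{1+1/n}\to\delta_1$ in $\dS$. This sequence has no limit in the metric of \cite{OTU1} attached to the nest $\{[-k,k]\}$, as observed there. The difference is that \eqref{eq:dS} localizes the test functions and leaves the measures intact.
\end{example}

\begin{example}
In general, vague convergence is not necessary. Let $X$ be Brownian motion on $\mathbb R^d$ with $d\ge2$, and let $\mu\in\cS$ be arbitrary, possibly nowhere Radon. Let $\eta_n$ be any smooth measures carried by $G_n=\{|x|<1/n\}$. Since $\{G_n^c\}$ is a nest,
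\[\dS(\mu+\eta_n,\mu)^2\le\Caph(G_n)\to0,\]
however large the masses and energies of the $\eta_n$ are.
\end{example}

\begin{example}
The restriction to times before $\zeta$ in Theorem \ref{criteria} is needed. Let $X$ be absorbed Brownian motion on $(0,\infty)$ and let $\mu_n=c_n\delta_{1/n}$. Since $\{[1/k,k]\}$ is a nest, $\dS(\mu_n,0)\to0$ for every choice of $c_n>0$. For starting points $x\ge1$, the total local time at $1/n$ is a.s.\ positive, and its law does not depend on $x$. So $A^n_\zeta\to\infty$ in $\PP_x$-probability for all $x\ge1$ if $c_n$ grows fast enough.
\end{example}

\begin{example}\label{exCM}
The second convergence in Theorem \ref{criteria}(vi) cannot be omitted. Let $E=(0,1)^3$, $\cF=H^1_0(E)$ and $\cE(u)=\int|\nabla u|^2dx$. Divide $E$ into $n^3$ equal cubes, and for $n\ge2$ let $K_n$ be the union of the closed balls of radius $n^{-3}$ about their centres. By Cioranescu and Murat \cite{CM}, the resolvents of $\cE$ on $H_0^1(E\setminus K_n)$, extended by zero, converge strongly to those of $\cE^{c\,dx}$ for some constant $c>0$.

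For fixed $n$, the forms $\cE^{j\one_{K_n}dx}$ increase to $\cE$ on $H_0^1(E\setminus K_n)$ as $j\to\infty$, so their resolvents converge strongly. The strong operator topology is metrizable on the contractions of $L^2(E)$. We can therefore choose $j_n$ so large that, for $\mu_n=j_n\one_{K_n}dx$, both $\cE^{\mu_n}$ and $\cE^{2\mu_n}$ converge to $\cE^{c\,dx}$ in the sense of Mosco.

By Theorem \ref{criteria}, a $\dS$-limit $\mu$ of a subsequence would satisfy $\cE^\mu=\cE^{2\mu}=\cE^{c\,dx}$, which is impossible. So no subsequence of $\{A^n\}$ converges in $\dA$. Since $w_{\mu_n}\to w_{c\,dx}$ weakly in $\cF$, the example also shows that weak convergence does not suffice in (v).
\end{example}

\appendix
\section{Proof of Lemma \ref{weight}}\label{app}
\begin{proof}
Let $J^1_t$ and $\pi^1_t$ be defined like $J_t$ and $\pi_t$, with $h$ replaced by $1$. With these measures, the right-hand side of \eqref{eq:approx} represents $\cE_1$, and its finiteness on the diagonal characterizes $\cF$ within $L^2(E;m)$.

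Put $c=\|g\|_\infty$. Then $h\le c$ and
\[h-e^{-t}P_th=\int_0^te^{-s}P_sg\,ds\le c(1-e^{-t})\le c(1-e^{-t}P_t1).\]
So $J_t\le c^2J_t^1$ and $\pi_t\le c^2\pi_t^1$. Hence $hv\in\cF$ and $\cE_1(hv)\le c^2\cE_1(v)$ for $v\in\cF$. If $v\in\cF_F\cap L^1(h\mu+h\nu)$, then $hv\in\cF_F\cap L^1(\mu+\nu)$, and the first inequality follows.

Now let $h\ge\delta$ on $F$. Take $u\in\cF_F\cap L^1(\mu+\nu)$, vanishing everywhere outside $F$, and put $f=u/h\in\cF^h$. Then $\delta|f|\le|u|$, and for all $x,y\in E$,
\[\delta^2(f(x)-f(y))^2\le h(x)h(y)(f(x)-f(y))^2+(u(x)-u(y))^2.\]
Indeed, the first term on the right suffices if $x,y\in F$, and the second suffices otherwise. Integrate this inequality against $J_t^1/2$, integrate $\delta^2f^2\le u^2$ against $\pi^1_t$, and let $t\searrow0$. We find that $f\in\cF_F$ and
\[\delta^2\cE_1(f)\le\cE^h(f)+\cE_1(u)=2\cE_1(u).\]
Since $\int f\,d(h\mu)=\int u\,d\mu$, and likewise for $\nu$, the second inequality follows.
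\end{proof}

\end{document}
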